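\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\title{Feshbach resonances of alkali atoms:\\ the scattering length determines the phase shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we treat two identical alkali atoms that collide in their lowest $s$-wave channel, keeping all spin channels, the full hyperfine and Zeeman interaction, and the van der Waals tail. We prove that the scattering length, given on an arbitrarily short interval of magnetic fields, determines the singlet and triplet potentials, provided the exchange splitting is nonnegative, nonzero and of finite range. The phase shift at every field and collision energy, and the effective range coefficient, are then fixed without any further parameter. For a scattering length of finite precision we obtain a logarithmic error bound.
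\end{abstract}

\section{Introduction}

A magnetic field controls collisions between ultracold atoms by moving molecular levels of closed spin channels through the threshold of the open channel \cite{Chin10}. Near such a Feshbach resonance, the $s$-wave scattering length is approximately
\begin{equation}
a(B)=a_{\rm bg}\left(1-\frac{\Delta B}{B-B_0}\right).
\end{equation}
This quantity refers to zero collision energy. At wavenumber $k>0$ one needs the phase shift $\delta_0(k,B)$, or at least the effective range coefficient $R_e$ in $k\cot\delta_0=-1/a+R_ek^2/2+\ldots$ We ask how much has to be known, in addition to $a(B)$, to fix these quantities.

The {\it pole model} presented by Kokkelmans \cite{Kokkelmans14}, which builds on Ref.~\cite{Marcelis04}, retains one closed-channel bound state and one open-channel pole. It gives $a=r_0+a_P[1-\Delta B/(B-B_0)]$ and
\begin{equation}
\delta_0=-kr_0-\arctan ka_P-\arg\left[R^*k^2+\frac{1}{a-r_0-a_P}+\frac{ik}{1+ika_P}\right].
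\label{polemodel}
\end{equation}
Of the five parameters $r_0$, $a_P$, $\Delta B$, $B_0$ and $R^*$, the scattering length fixes three combinations. The effective range on resonance, $2r_0-2R^*$, remains free.

{\it Quantum defect theory} adds the van der Waals tail \cite{Gao11} and overlapping resonances \cite{Jachymski13}, and compares well with coupled-channels calculations \cite{Blackley14}. It takes $C_6$ and the magnetic moments of the resonant states as additional input, and neglects the energy dependence of the short-range wave function. Naidon \cite{Naidon24} showed that, within this approximation, even the phase shift and the binding energy together do not determine the closed-channel state. Rigorous work on multichannel Hamiltonians has established the poles of $a(B)$ \cite{Carlone19} and one-sided bounds on the effective range \cite{Elhatisari13}.

{\it Inverse scattering theory} \cite{Chadan89} is exact, but normally starts from data at all energies or in all partial waves. The closest precedent for the present work is the inverse problem in the coupling constant \cite{ChadanGrosse84}, where a single potential is probed at fixed energy while its overall strength is varied. Feshbach data have been inverted within solvable two-channel families with a few parameters \cite{Pupasov08}, and are routinely fitted with model potentials \cite{Chin10}. To our knowledge, it has not been shown that they single out one interaction.

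Here we prove that they do. {\it For two identical alkali atoms in their lowest $s$-wave channel, $a(B)$ on any interval of fields determines both interaction potentials, and hence $\delta_0(k,B)$ and $R_e(B)$.} The result covers all nine naturally occurring alkali isotopes, under the assumptions stated in the next section. The only other input consists of the mass and spin constants of a free atom. The dispersion coefficients need not be known, the inner potentials are not parametrized, and no bound or continuum state is discarded. The interval need not contain a resonance.

We first specify the interactions and the spin channels. Then we express the phase shift in a log-derivative matrix and study this matrix at high field. Next we continue $a(B)$ to complex fields, where the van der Waals tail makes it multivalued, and we recover the tail and the log-derivative matrix from its branches. Finally we show that this matrix fixes the inner potentials, and we estimate the effect of errors in $a(B)$.

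\section{Interactions and spin channels}
\label{sec:spin}

We use units in which the radial kinetic energy is $-d^2/dr^2$. The interaction is
\begin{equation}
V=V_SP_S+V_T(1-P_S)=V_T-JP_S,\qquad J=V_T-V_S,
\end{equation}
where $P_S$ projects on the electronic singlet. We call the real potentials $V_S$, $V_T$ {\it admissible} if they are bounded and measurable, if $J\ge0$ and $J$ is not zero almost everywhere, and if beyond some radius $r_0$ both are equal to a finite sum
\begin{equation}
V_{\rm disp}(r)=-\sum_{n\ge3}\frac{C_{2n}}{r^{2n}},\qquad C_6>0.
\end{equation}
The radius $r_0$ and the height of the repulsive core are arbitrary. Potentials that agree almost everywhere are identified. The weak spin-spin interaction is left out.

Each atom has nuclear spin $I$ and internal Hamiltonian $A\,{\bf s}\cdot{\bf i}+(\gamma_es_z-\gamma_Ni_z)B$. At fixed total spin projection, the Zeeman energy of the pair is $bS_z$ up to a term common to all channels, with $b=(\gamma_e+\gamma_N)B$. For spin projection $|m|<I+\frac12$, an atom has the two Breit--Rabi states
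\begin{align*}
|m,-\rangle&=\cos\theta_m\,|{\downarrow},m+\tfrac12\rangle-\sin\theta_m\,|{\uparrow},m-\tfrac12\rangle,\\
|m,+\rangle&=\sin\theta_m\,|{\downarrow},m+\tfrac12\rangle+\cos\theta_m\,|{\uparrow},m-\tfrac12\rangle,
\end{align*}
with energies $-A/4\pm R_m/2$. Writing $\Delta=A(I+\frac12)$, we have
\begin{equation}
R_m=\sqrt{b^2+2mAb+\Delta^2},\qquad
\tan2\theta_m=\frac{A\sqrt{(I+\frac12)^2-m^2}}{b+mA},
\end{equation}
with $\theta_m\to0$ at high field. The stretched states $|{\uparrow},I\rangle$ and $|{\downarrow},-I\rangle$ have energies $(AI\pm b)/2$.

We denote the properly symmetrized channel states by real unit vectors $e_j$ in a fixed spin basis. The open channel is $j=0$, and $x_j=\kappa_j^2$ is the threshold of channel $j$ measured from that of the open channel. We put
\begin{equation}
{\cal E}(b)=\sum_jx_je_je_j^{\sf T},\qquad p_{jl}=e_j^{\sf T}P_Se_l .
\end{equation}
There are three cases.

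The {\it bosonic isotopes} $^7$Li, $^{23}$Na, $^{39}$K, $^{41}$K, $^{85}$Rb, $^{87}$Rb and $^{133}$Cs have $A>0$ and $I\ge\frac32$. Channels $0,1,2$ are the pairs $--$, $-+$, $++$ with $m=I-\frac12$. Channels $3,4$ combine $|{\uparrow},I\rangle$ with $|I-\frac32,\mp\rangle$. With $R,\theta$ for $m=I-\frac12$ and $R',\theta'$ for $m=I-\frac32$,
\begin{equation}
x_1=R,\qquad x_2=2R,\qquad x_{3,4}=R+\tfrac12(b+\Delta\mp R').
\end{equation}
There is one singlet state. Its overlaps with the five channels are
\[
\tfrac12\sin2\theta,\quad-\tfrac1{\sqrt2}\cos2\theta,\quad-\tfrac12\sin2\theta,\quad
\tfrac1{\sqrt2}\cos\theta',\quad\tfrac1{\sqrt2}\sin\theta'.
\]

For {\it lithium-6}, with $I=1$, channels $0,\ldots,3$ are the pairs $--$, $+-$, $-+$, $++$ of an $m=\frac12$ and an $m=-\frac12$ atom. Channel 4 consists of the two stretched states. With primes referring to $m=-\frac12$,
\begin{equation}
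x_1=R,\qquad x_2=R',\qquad x_3=R+R',\qquad x_4=\tfrac12(3A+R+R').
\end{equation}
There are two singlet states, with nuclear projections $(0,0)$ and $(1,-1)$. With $c=\cos\theta$, $s=\sin\theta$, and likewise for $\theta'$, the singlet parts of the five channels are
\begin{equation}
\Big(-sc',\frac{cs'}{\sqrt2}\Big),\ \Big(cc',\frac{ss'}{\sqrt2}\Big),\ \Big(-ss',-\frac{cc'}{\sqrt2}\Big),\
\Big(cs',-\frac{sc'}{\sqrt2}\Big),\ \Big(0,\frac1{\sqrt2}\Big).
\label{lisinglet}
\end{equation}

For {\it potassium-40}, with $I=4$ and $A<0$, the two channels combine $|{\downarrow},-4\rangle$ with $|-\frac72,\mp\rangle$. Here $x_1=R\equiv R_{-7/2}$, and the one singlet state has overlaps $\sin\theta$ and $-\cos\theta$.

Let $\cal C$ be the Riemann surface of $R$ and $R'$ over the finite $b$ plane (of $R$ alone for $^{40}$K). It is connected, because the zeros of $R^2$ and $R'^2$ are simple and distinct. On $\cal C$, the matrix $\cal E$ is holomorphic and the projectors $e_je_j^{\sf T}$ are meromorphic. Three properties are common to all cases. From here on, $c$ and $C$ denote positive constants that may change from line to line.

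\begin{enumerate}
\item[(i)] On the sheet that contains large real positive $b$, we have ${\cal E}=bN+O(1)$ for large complex $b$, where $N=S_z+1$ counts the up electron spins. Only the open channel has $N=0$ in this limit.
\item[(ii)] For $b\to+\infty$, we have $p_{00}=O(b^{-2})$ and $|p_{0j}|\ge c\sqrt{p_{00}p_{jj}}>0$.
\item[(iii)] Each closed-channel threshold $x_j$ has a simple or double zero on $\cal C$ at which no other one vanishes. The only exception is the bosonic pair $x_1$, $x_2$, which share such a zero.
\end{enumerate}

Property (i) follows from $R_m=b+O(1)$. Property (ii) is immediate when there is one singlet state. For $^6$Li we have $s/s'\to1$, so the vectors (\ref{lisinglet}) tend in direction to $(-\sqrt2,1)$, $(1,0)$, $(0,-1)$, $(\sqrt2,-1)$ and $(0,1)$. None of these is orthogonal to the first.

For (iii), note that $R$ has a simple zero on $\cal C$ at each of its branch points. This settles $^{40}$K. For bosons, $x_3x_4=Ab\neq0$ at such a point. For $^6$Li, $R'^2=-2Ab$ is not real there, so only $x_1$ vanishes, and $R'=0$ is treated in the same way. The remaining zeros lie over $b=0$, where
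\[
R_m=\pm\left[\Delta+\mu_mb+\frac{1-\mu_m^2}{2\Delta}\,b^2+\ldots\right],\qquad\mu_m=\frac{m}{I+\frac12}.
\]
For bosons, the sheets with $R=-\Delta$ and $R'=\mp\Delta$ give a double zero of $x_3$ and of $x_4$, respectively. For $^6$Li, $R=-R'$ gives a simple zero of $x_3$, and $R=R'=-\Delta$ a double zero of $x_4$. The other thresholds are nonzero at these points.

\section{Log-derivative matrix}
\label{sec:logder}

The coupled radial equations read
\begin{equation}
-u''+(V+{\cal E})u=k^2u,\qquad u(0)=0.
\label{cc}
\end{equation}
Let $U$ be the matrix solution with $U'(0)=1$. The log-derivative matrix $Y=U'(r_0)U(r_0)^{-1}$ \cite{Johnson73} is symmetric, and we write $Y_{jl}=e_j^{\sf T}Ye_l$. We are free to increase $r_0$. We take it strictly beyond the support of $J$, and away from the nodes of the regular zero-energy triplet solution.

For $r\ge r_0$ the channels decouple. Let $f(\kappa,r)\sim e^{-\kappa r}$ solve
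\begin{equation}
f''=(\kappa^2+V_{\rm disp})f,
\label{tail}
\end{equation}
and put $y(\kappa)=f'(\kappa,r_0)/f(\kappa,r_0)$. A closed channel has the log-derivative $y_j=y(\sqrt{x_j-k^2})$ at $r_0$. Eliminating the set $Q$ of closed channels gives the open-channel log-derivative
\begin{equation}
L=Y_{00}-Y_{0Q}\,\big(Y_{QQ}-{\rm diag}\,y_j\big)^{-1}\,Y_{Q0}.
\label{L}
\end{equation}
Matching at $r_0$ yields the familiar exact expressions
\begin{equation}
e^{2i\delta_0}=\frac{f'(ik,r_0)-Lf(ik,r_0)}{f'(-ik,r_0)-Lf(-ik,r_0)},\qquad
a=\left.\frac{\chi_1'(r_0)-L\chi_1(r_0)}{\chi_0'(r_0)-L\chi_0(r_0)}\right|_{k=0},
\label{phase}
\end{equation}
where $\chi_0=1+O(r^{-4})$ and $\chi_1=r+O(r^{-3})$ solve Eq.~(\ref{tail}) for $\kappa=0$. The effective range coefficient is given by Bethe's integral
\begin{equation}
R_e=2\int_0^\infty\left[(1-r/a)^2-u^{\sf T}u\right]dr,
\label{Re}
\end{equation}
with $u$ the zero-energy solution that tends to $(1-r/a)e_0$. The pole model (\ref{polemodel}) results from dropping the tail and replacing $-1/L$ by $a_P+[R^*k^2+(a-r_0-a_P)^{-1}]^{-1}$. We make neither replacement. From now on $Y$ and $U$ are taken at $k=0$, so that $U$ is holomorphic on $\cal C$.

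We need the behavior of $Y$ for real $b\to+\infty$. Let $\psi_j$ solve $\psi''=(V_T+x_j)\psi$ with $\psi_j(0)=0$ and $\psi_j(r_0)=1$, and let $g_j$ be the inverse of $-d^2/dr^2+V_T+x_j$ on $[0,r_0]$ with Dirichlet conditions. Both $\psi_0$ and $g_0$ exist by our choice of $r_0$, and neither depends on $b$. For a closed channel, with $\bar V=\sup|V_T|$, the maximum principle gives $\|g_j\|\le1/(x_j-\bar V)$ in the supremum norm, and
\begin{equation}
\frac{\sinh\kappa_+r}{\sinh\kappa_+r_0}\le\psi_j(r)\le\frac{\sinh\kappa_-r}{\sinh\kappa_-r_0},\qquad
\kappa_\pm=\sqrt{x_j\pm\bar V}=\kappa_j+O(\kappa_j^{-1}).
\label{sinh}
\end{equation}
The solution of Eq.~(\ref{cc}) with $u(r_0)=e_l$ satisfies
\begin{equation}
u=e_l\psi_l+\sum_je_je_j^{\sf T}g_jJP_Su,\qquad
Y_{jl}=\delta_{jl}\psi_j'(r_0)-\int_0^{r_0}\psi_jJ\,e_j^{\sf T}P_Su\,dr .
\label{born}
\end{equation}
By (i) and (ii), the operator $\sum_jP_Se_je_j^{\sf T}P_S\,g_jJ$ has norm $O(1/b)$, so the equation for $P_Su$ is solved by its Born series. If $J$ vanishes beyond $r_1<r_0$, this gives
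\[
P_Su=P_Se_l\psi_l+O(b^{-1})\sqrt{p_{ll}}\,\sup_{r\le r_1}|\psi_l| .
\]
Using (ii) and Eq.~(\ref{sinh}), we find for every closed channel $j$
\begin{align}
Y_{00}&=\psi_0'(r_0)+O(b^{-2}),\label{Y00}\\
Y_{jj}&=\psi_j'(r_0)+O\big(e^{-2\kappa_j(r_0-r_1)}\big),\label{Yjj}\\
Y_{0j}&=-p_{0j}\int_0^{r_1}J\psi_j\left[\psi_0+O(b^{-1})\right]dr.\label{Y0j}
\end{align}
The off-diagonal elements stay bounded, while $\psi_j'(r_0)\to\infty$ and $y_j<0$. The inverse matrices in the definitions of $Y$ and $L$ therefore exist at high field, and by analyticity at all fields outside a discrete set.

Equation~(\ref{Y0j}) controls the sign of the coupling. Consider a second admissible pair of potentials, marked by a tilde, with the same $r_0$. Let $r_1$ be the right end of the essential support of $J+\tilde J$, and suppose that $\psi_0$ and $\tilde\psi_0$ have the same value and slope at $r_1$. The value and slope are not both zero. On some interval $r_1-\eta<r<r_1$, with $0<\eta<r_1$, the two functions then have a common sign and a modulus of at least $c(r_1-r)$. Define
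\[
M(\kappa)=\int_0^{r_1}(J+\tilde J)\,e^{-\kappa(r_1-r)}dr .
\]
The region $r<r_1-\eta$ contributes $O(e^{-\kappa\eta})$ to such integrals. This is $O(\kappa^{-2}M)$, because $M\ge ce^{-\kappa\eta/2}$. As $J$ and $\tilde J$ are nonnegative, Eqs.~(\ref{sinh}) and (\ref{Y0j}) give, with $\kappa=\kappa_j$,
\[
\frac{e^{\kappa(r_0-r_1)}}{|p_{0j}|}\,\big|Y_{0j}+\tilde Y_{0j}\big|\ge-cM'(\kappa)-C\kappa^{-2}M(\kappa).
\]
If the left side vanished identically, we would have $(\ln M)'\ge-C\kappa^{-2}$ for large $\kappa$, and $M$ would stay away from zero. But $M\to0$. We conclude that
\begin{equation}
Y_{0j}+\tilde Y_{0j}\not\equiv0,\qquad\mbox{and, taking }\tilde V=V,\qquad Y_{0j}\not\equiv0.
\label{sign}
\end{equation}

We also need a variant of the last statement. Eliminating all closed channels except $j$ leaves a $2\times2$ matrix $Y^{(j)}$, independent of $y_j$. It is given by Eq.~(\ref{born}) with the Green's operators of the eliminated channels taken on the half-line. These obey the same norm bound, so the argument above applies unchanged, and
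\begin{equation}
L=Y^{(j)}_{00}-\frac{\big(Y^{(j)}_{0j}\big)^2}{Y^{(j)}_{jj}-y_j},\qquad Y^{(j)}_{0j}\not\equiv0.
\label{moebius}
\end{equation}

\section{Complex magnetic fields}
\label{sec:complex}

The scattering length is a single combination of the elements of $Y$. In this section we separate these elements by analytic continuation in the field.

\subsection{Branches generated by the tail}

Equation~(\ref{tail}) has analytic coefficients for $r\neq0$. For any value of $\arg\kappa$, we define $f(\kappa,r)$ by the usual Volterra equation along a ray with $\kappa r>0$, and continue it in $r$. The result is holomorphic in $\ln\kappa$ and $\ln r$, and $f\sim e^{-\kappa r}$ holds for $|\arg\kappa r|<3\pi/2$ (Ref.~\cite{Olver74}, chapter 7).

Since $V_{\rm disp}$ is even, the half turn $(\Omega h)(r)=h(e^{i\pi}r)$ maps the two-dimensional space of solutions to itself. Uniqueness of the decaying solution gives
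\begin{equation}
f(e^{i\pi}\kappa,\cdot)=\Omega f(\kappa,\cdot).
\label{halfturn}
\end{equation}
The Wronskian of $f$ and $\Omega f$, evaluated along $\arg\kappa r=-\pi/2$, is $2\kappa$. Thus $f$ is not an eigenvector of $\Omega$. The half turn reverses Wronskians, so $\det\Omega=-1$. We write the eigenvalues as $\omega$ and $-1/\omega$, and define
\begin{equation}
\tau={\rm tr}\,\Omega=\omega-\omega^{-1},\qquad\Lambda=\omega^4 .
\end{equation}
The trace $\tau$ is the Stokes multiplier of the tail. For a pure $r^{-6}$ potential, it carries the same information as the characteristic exponent of Gao's solutions \cite{Gao98}.

The trace is an entire function of $x=\kappa^2$ and of the $C_{2n}$, and it vanishes without a tail. To first order in the tail,\footnote{Write $h=\alpha e^{\kappa r}+\beta e^{-\kappa r}$ with $\alpha'=V_{\rm disp}he^{-\kappa r}/2\kappa$ and $\beta'=-V_{\rm disp}he^{\kappa r}/2\kappa$. Then $\Omega$ propagates $(\alpha,\beta)$ along a half circle and interchanges the two. Its trace is the sum of the off-diagonal elements of the propagator. The resulting integrand is odd in $r$, so the integral is $i\pi$ times the residue at the origin.}
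\[
\tau\simeq-\frac1\kappa\int_{r_0}^{e^{i\pi}r_0}V_{\rm disp}(r)\sinh2\kappa r\,dr
=i\pi\sum_n\frac{2^{2n-1}}{(2n-1)!}\,C_{2n}x^{n-1}.
\]
A change of the unit of length leaves $\tau$ invariant, so it depends only on the products $C_{2n}x^{n-1}$. The exact Taylor series therefore has the form
\begin{equation}
\tau(x)=\sum_{n\ge3}\left[\frac{i\pi\,2^{2n-1}}{(2n-1)!}\,C_{2n}+\Pi_n(C_6,\ldots,C_{2n-2})\right]x^{n-1}
=\frac{4\pi i}{15}\,C_6x^2+O(x^3),
\label{tau}
\end{equation}
with universal polynomials $\Pi_n$. In particular, $\tau$ determines the dispersion coefficients one after another.

If $\Lambda\neq1$, we can decompose $f=f_++f_-$ into two nonzero eigenvectors of $\Omega$. By Eq.~(\ref{halfturn}), the branches of the log-derivative are
\begin{equation}
y(e^{2\pi in}\kappa)={\cal M}(\Lambda^n),\qquad
{\cal M}(\zeta)=\frac{\zeta f_+'(r_0)+f_-'(r_0)}{\zeta f_+(r_0)+f_-(r_0)},
\label{branches}
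\end{equation}
where $\cal M$ is an invertible M\"obius transformation.

Equations~(\ref{L}) and (\ref{phase}) now continue $a$ meromorphically along every path on $\cal C$ that avoids the zeros of the closed-channel thresholds. Start from a real field, go to the zero of $x_j$ provided by (iii), circle it twice if it is simple or once if it is double, and return along the same path. This loop restores $Y$ and the channel projectors. It multiplies $\kappa_j$ by $e^{2\pi i}$ and leaves the other $\kappa_l$ unchanged, except that the bosonic $\kappa_1$ and $\kappa_2$ turn together. The branches of $a$ thus probe {\it one and the same} matrix $Y$ with different closed-channel boundary conditions.

Below we use finitely many branches. We call a real field generic if it avoids the zeros and poles of the finitely many meromorphic functions by which we divide. None of these functions vanishes identically, so only a discrete set of fields is excluded.

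\subsection{Dispersion coefficients}

Choose a channel $j$ that has a loop of its own, and let $a_n$ be the scattering length after $n$ such loops. By Eqs.~(\ref{phase}), (\ref{moebius}) and (\ref{branches}), at a generic field $a_n$ is the image of $\Lambda(x_j)^n$ under an invertible M\"obius transformation that does not depend on $n$. In particular, $a(B)$ is not constant. Such transformations preserve cross ratios, and so
\begin{equation}
\frac{(a_0-a_2)(a_1-a_3)}{(a_0-a_1)(a_2-a_3)}=\frac{(1+\Lambda)^2}{\Lambda}=\left[2+\tau(x_j)^2\right]^2 .
\label{cross}
\end{equation}
All short-range information has dropped out of this relation.

Suppose now that two admissible pairs have $a(B)=\tilde a(B)$ on an interval of positive fields. Then all branches agree. As $x_j$ varies with the field, Eq.~(\ref{cross}) gives $(2+\tau^2)^2=(2+\tilde\tau^2)^2$ as entire functions. Since $\tau(0)=\tilde\tau(0)=0$, this means $\tilde\tau=\pm\tau$, and $C_6,\tilde C_6>0$ selects the plus sign. By Eq.~(\ref{tau}), {\it the two tails are equal.}

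\subsection{Short-range matrix}

We can now use the same $r_0$, $y$, $\chi_0$ and $\chi_1$ for both pairs, so that $L=\tilde L$ on all branches. Fix a generic field, and regard Eq.~(\ref{L}) as a rational function of independent variables $y_j$. Its numerator and denominator have degree at most one in each of them. Substitute $y_j={\cal M}_j(\zeta_j)$ from Eq.~(\ref{branches}), and clear all denominators in $L-\tilde L$. This gives a polynomial $D(\zeta)$ of degree at most two in each $\zeta_j$, which vanishes at the points $\zeta_j=\Lambda_j^{n_j}$ reached by the loops. Here $\Lambda_j=\Lambda(x_j)$.

For a channel with its own loop we take $n_j=0,1,2$. For the bosonic pair we take $n_1=n_2=0,\ldots,8$. The resulting linear system for the coefficients of $D$ is a tensor product of Vandermonde matrices. It is invertible if
\begin{equation}
\Lambda_j^2\neq1,\qquad\mbox{and for bosons}\qquad
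\Lambda_1^p\Lambda_2^q\neq1\quad\mbox{for }0<\max(|p|,|q|)\le2.
\label{vandermonde}
\end{equation}
The first condition holds generically because $\tau$ is not constant. For the second, consider the product of $\Lambda(x)^p\Lambda(2x)^q-1$ over these integers $p,q$. It is invariant under inversion of either $\Lambda$. It is therefore a polynomial in $\tau(x)$ and $\tau(2x)$, and an entire function of $x$. For small $x$, Eq.~(\ref{tau}) gives
\[
\ln\left[\Lambda(x)^p\Lambda(2x)^q\right]=\frac{8\pi i}{15}\,(p+4q)\,C_6x^2+O(x^3),
\]
and $p+4q\neq0$ in the stated range. So the product does not vanish identically, and Eq.~(\ref{vandermonde}) holds at generic fields.

Hence $D=0$, and $L=\tilde L$ for all values of the $y_j$. We compare the expansions at large $y_j$,
\begin{equation}
L=Y_{00}+\sum_{j\in Q}\frac{Y_{0j}^2}{y_j}+\sum_{j,l\in Q}\frac{Y_{0j}Y_{jl}Y_{l0}}{y_jy_l}+\ldots
\label{expansion}
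\end{equation}
As $Y_{0j}\not\equiv0$, we obtain $\tilde Y_{00}=Y_{00}$, $\tilde Y_{jj}=Y_{jj}$ and $\tilde Y_{0j}=\pm Y_{0j}$. By analyticity, each sign is the same for all $b>0$.

To fix the signs we use Simon's local uniqueness theorem \cite{Simon99}. In our notation it states the following. Take two integrable scalar potentials on $[0,r_0]$ and their solutions at energy $-\kappa^2$ that vanish at $r=0$. If the log-derivatives at $r_0$ differ by $O(e^{-2\kappa d})$ for $\kappa\to+\infty$, with $0<d<r_0$, then the potentials agree on $[r_0-d,r_0]$.

Let $r_1$ again be the end of the support of $J+\tilde J$. By $Y_{jj}=\tilde Y_{jj}$ and Eq.~(\ref{Yjj}), the theorem gives $V_T=\tilde V_T$ on $[r_1,r_0]$. By Eq.~(\ref{Y00}), also $\psi_0'(r_0)=\tilde\psi_0'(r_0)$. Thus $\psi_0=\tilde\psi_0$ on $[r_1,r_0]$, and Eq.~(\ref{sign}) excludes the minus sign. The terms with $j\neq l$ in Eq.~(\ref{expansion}) then give the remaining elements, and
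\begin{equation}
Y=\tilde Y\qquad\mbox{on }{\cal C}.
\label{Yequal}
\end{equation}

\section{Phase shift and effective range}

It remains to pass from $Y$ to the inner potentials. The standard uniqueness theorems \cite{Chadan89} use the energy as spectral parameter. The field instead leaves the open channel at zero energy and shifts the closed channels at different rates, so we give a direct proof. It rests on the completeness of products of solutions, an idea that goes back to Borg \cite{Borg46}, and on solutions of prescribed growth of the type used by Beals and Coifman \cite{Beals84}.

\subsection{Exact scattering length}

The Wronskian $W=\tilde U^{\sf T}U'-\tilde U'^{\sf T}U=\tilde U^{\sf T}(Y-\tilde Y)U$ at $r_0$ is holomorphic on $\cal C$. For any zero-energy solutions $u$, $\tilde u$ of the two systems that vanish at the origin,
\begin{equation}
\int_0^{r_0}\tilde u^{\sf T}(V-\tilde V)\,u\,dr=\tilde u'(0)^{\sf T}\,W\,u'(0).
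\label{green}
\end{equation}

On the high-field sheet we put $b=z^2$ with $z=\sigma+i\xi$, where $\sigma\ge1$ is large and $\xi$ is any real number. By (i), Eq.~(\ref{cc}) becomes $u''-z^2Nu=Xu$, where $X=V+{\cal E}-z^2N$ is uniformly bounded. Let $v$ be a real unit vector with $N=1$ that is a pure singlet or a pure triplet. We construct a solution with $u(0)=0$ from
\begin{equation}
u(r)=2v\sinh zr+\int_0^{r_0}K(r,r')X(r')u(r')\,dr',
\label{inteq}
\end{equation}
where $K$ acts on the subspaces $N=0,1,2$ as
\begin{gather*}
K_0=(r-r')\,\Theta(r-r'),\qquad K_1=\frac{\sinh z(r-r')}{z}\,\Theta(r-r'),\\
K_2=-\frac{e^{-\sqrt2z|r-r'|}-e^{-\sqrt2z(r+r')}}{2\sqrt2\,z},
\end{gather*}
with $\Theta$ the step function. The choice of $K_2$ keeps the faster exponential $e^{\sqrt2zr}$ out of the solution.

After multiplication by $e^{-z(r-r')}$, the kernels $K_1$ and $K_2$ are bounded by $1/|z|$, and the modulus of $K_0$ has an integral over $r'$ of at most $1/\sigma^2$. For large $\sigma$, Eq.~(\ref{inteq}) is therefore a contraction in the norm $\sup|e^{-zr}u|$. Its first correction is $O(1/|z|)$ in this norm. This is clear for the components with $N=1,2$. The $N=0$ component of $Xv$ does not depend on $r$, because $V$ commutes with $N$, and $\int K_0\sinh zr'\,dr'=(\sinh zr-zr)/z^2$ obeys the same bound. Consequently
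\begin{equation}
u=2v\sinh zr+O\big(e^{\sigma r}/|z|\big),\qquad u'(0)=O(|z|),
\label{growth}
\end{equation}
uniformly in $\xi$ and in large $\sigma$. The same holds for $\tilde u$.

Let $F_v$ stand for $V_S-\tilde V_S$ or $V_T-\tilde V_T$, according to the choice of $v$, and define
\[
G_v(z)=\int_{-r_0}^{r_0}F_v(|r|)\,e^{2zr}dr,\qquad
{\cal N}=\int_0^{r_0}\left[(V_S-\tilde V_S)^2+(V_T-\tilde V_T)^2\right]e^{4\sigma r}dr .
\]
We insert Eq.~(\ref{growth}) into Eq.~(\ref{green}), use $4\sinh^2zr=e^{2zr}+e^{-2zr}-2$, and bound the remainder with the Cauchy--Schwarz inequality. The result is
\begin{equation}
\left|G_v(z)-2\int_0^{r_0}F_v\,dr-\tilde u'(0)^{\sf T}Wu'(0)\right|\le\frac{C_1}{|z|}\sqrt{\cal N},
\label{key}
\end{equation}
with $C_1$ independent of $z$.

For bosons and $^6$Li, the subspace $N=1$ contains both a singlet and a triplet, so Eq.~(\ref{key}) holds for both potentials. For $^{40}$K it contains only the singlet. In that case we also use the other sheet of $\cal C$, where ${\cal E}=-b(1-N)+O(1)$. With $b=-z^2$ and $1-N$ in place of $N$, the same construction gives Eq.~(\ref{key}) for the triplet.

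By Eq.~(\ref{Yequal}), $W=0$. Letting $\xi\to\infty$ in Eq.~(\ref{key}), the Riemann--Lebesgue lemma shows that $\int F_v\,dr=0$. We then square Eq.~(\ref{key}), integrate over $\xi$, and sum over the two choices of $v$. Plancherel's theorem gives
\begin{equation}
\pi{\cal N}\le\sum_v\int|G_v|^2d\xi\le\frac{2\pi C_1^2}{\sigma}\,{\cal N}.
\label{plancherel}
\end{equation}
For large $\sigma$ this forces ${\cal N}=0$, which completes the proof of our main result.

\begin{quote}
{\it If two admissible pairs of potentials give the same scattering length on an interval of magnetic fields, for any one of the isotopes of Section~\ref{sec:spin}, then $V_S=\tilde V_S$ and $V_T=\tilde V_T$. They therefore give the same phase shift at all fields and energies, and the same effective range coefficient.}
\end{quote}

The same then holds for higher partial waves, inelastic amplitudes and bound states. It holds also for the bare closed-channel states, including the one behind the $^{40}$K resonance that serves as the example in Ref.~\cite{Naidon24}. The ambiguity found there is thus absent when the quantum defect approximation is not made. The assumption $J\neq0$ cannot be dropped, since for $V_S=V_T$ the scattering length is a single number independent of the field.

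\subsection{Scattering length of finite precision}

We fix an admissible pair of bounded variation, and a closed interval of positive fields on which $a$ is finite. We compare it with admissible trial pairs for which $r_0$, the number of dispersion terms, $|\tilde C_{2n}|$, $1/\tilde C_6$, and the supremum and total variation of the potentials all stay below a given constant. We assume that $|a-\tilde a|\le\epsilon$ on the interval, and follow this error through the proof.

First, the trial pair approaches the true one as $\epsilon\to0$. Indeed, by Helly's selection theorem, any sequence of trial pairs with $\epsilon\to0$ has a subsequence that converges in $L^1$, with convergent dispersion coefficients. By Eqs.~(\ref{L}) and (\ref{phase}), the limit has scattering length $a(B)$. Its exchange splitting is nonzero because $a$ is not constant, so it is admissible and equal to the true pair. For small $\epsilon$, therefore, $\tilde U$, $\tilde f$ and $\tilde\tau$ are close to $U$, $f$ and $\tau$, uniformly on compact sets.

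Next we use the two-constants theorem \cite{Ransford95}. If a function is holomorphic and uniformly bounded in a connected domain, and at most $\epsilon$ on a fixed segment, then it is $O(\epsilon^\alpha)$ on any fixed compact subset, for some $\alpha>0$. We let $\alpha$ decrease from one use to the next.

Choose a short subinterval of fields that are generic for the true pair, and let the loops of Section~\ref{sec:complex} avoid the zeros of its denominators. Near these loops $a-\tilde a$ is holomorphic and uniformly bounded, so it is $O(\epsilon^\alpha)$ on each of the branches that we used. By Eq.~(\ref{cross}), the entire function $(\tau-\tilde\tau)(\tau+\tilde\tau)(4+\tau^2+\tilde\tau^2)$ is $O(\epsilon^\alpha)$ on a segment, and hence on a small circle around $x=0$. There the last two factors stay away from zero. Cauchy's estimates and Eq.~(\ref{tau}) give
\[
C_{2n}-\tilde C_{2n}=O(\epsilon^\alpha).
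\]
The tail solutions then differ by $O(\epsilon^\alpha)$, and the Vandermonde system shows that the coefficients in Eq.~(\ref{expansion}) do so too. Since $\tilde Y_{0j}$ is close to $Y_{0j}\neq0$, it follows that $Y-\tilde Y$ and $W$ are $O(\epsilon^\alpha)$ on the subinterval.

Now fix a large $\sigma\ge8C_1^2$, and put $\ell=\ln(1/\epsilon)$. By the two-constants theorem, $W=O(\epsilon^\alpha)$ on the circle $|b|=\sigma^2$ of each sheet used above. Outside this circle, $|W|\le Ce^{C|z|}$. Hadamard's three-circles theorem, with outer circle $|z|=eZ$, gives
\[
\ln|W|\le-\frac{\alpha\ell}{\ln(eZ)}+CZ\qquad\mbox{for }\sigma\le|z|\le Z.
\]
We take $Z=c\,\ell/\ln\ell$ with $c$ so small that the right side is at most $-Z$ for large $\ell$. The Wronskian term in Eq.~(\ref{key}) is then $O(Z^2e^{-Z})$ for $|z|\le Z$.

Bounded variation implies $G_v=O(1/|\xi|)$, so Eq.~(\ref{key}) at $|z|=Z$ gives $\int F_v\,dr=O(1/Z)$. We integrate $|G_v|^2$ using Eq.~(\ref{key}) for $|z|\le Z$ and the bound $O(1/|\xi|)$ elsewhere. In place of Eq.~(\ref{plancherel}) we find ${\cal N}\le4C_1^2{\cal N}/\sigma+O(1/Z)$, so that ${\cal N}=O(1/Z)$.

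The matrices $U$ and $U'$ at any fixed energy depend Lipschitz-continuously on the inner potentials in the $L^2$ norm, and the tail solutions depend in the same way on the $C_{2n}$. For all sufficiently small $\epsilon$ we thus arrive at
\begin{equation}
\|V_{S,T}-\tilde V_{S,T}\|_{L^2},\quad\big|e^{2i\delta_0}-e^{2i\tilde\delta_0}\big|,\quad\big|R_e-\tilde R_e\big|
\ \le\ C\left(\frac{\ln\ln(1/\epsilon)}{\ln(1/\epsilon)}\right)^{1/2}.
\label{stability}
\end{equation}
The last two bounds hold at any fixed field and elastic collision energy at which the denominators in Eqs.~(\ref{L})--(\ref{Re}) and in $Y$ do not vanish. The constant depends on that point, the true potentials, the field interval and the bounds on the trial pairs. Any sequence of coupled-channels fits within these bounds that converges uniformly to $a(B)$ on one interval therefore converges to the correct phase shift and effective range, also outside that interval.

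\section{Conclusions}

We have shown that the field dependence of the zero-energy scattering length of identical alkali atoms determines their singlet and triplet potentials. The additional parameters of the pole model and of quantum defect theory are therefore not independent data of the coupled-channels Hamiltonian. The van der Waals tail, which the pole model omits, is what drives the proof: it gives $a(B)$ the branches from which the dispersion coefficients and the short-range matrix follow.

The result is a statement of uniqueness and convergence, and does not give a closed expression for $\delta_0$ in terms of $a$. The rate (\ref{stability}) is slow and its constant has not been evaluated, so the approximate formulas remain the practical tools at experimental precision. The proof requires the exchange splitting to vanish beyond some radius, however large. We have not treated an exponential exchange tail, the spin-spin interaction, or heteronuclear pairs.

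\end{document}
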